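\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\AF}{AF}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Be}{Bethe}

\title[The concavity defect of mixed volumes]{The concavity defect of mixed volumes\\ and a conjecture of Gurvits}
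\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mixed volumes of a collection of convex bodies in $\R^n$, like the mixed discriminants of positive semidefinite $n\times n$ matrices, are indexed by the lattice points of a simplex. Gromov asked whether the logarithm of the mixed volume is a concave function of the lattice point. Gurvits showed that concavity can fail by an additive term of order $n$ and that this term is at most $n$. He conjectured that, for mixed discriminants, the upper bound is asymptotically sharp. We disprove the conjecture: the defect is at most $2n/3$ for mixed discriminants, for mixed volumes, and for all Lorentzian polynomials. For permanents, or equivalently for mixed volumes of coordinate boxes, we show that the largest defect equals $\frac n2\log 2+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_1,\dots,K_m$ be convex bodies in $\R^n$. Every non-negative integer vector $\alpha=(\alpha_1,\dots,\alpha_m)$ with coordinate sum $n$ determines a mixed volume $\V(\alpha)$, in which $K_j$ is repeated $\alpha_j$ times. The Aleksandrov--Fenchel inequality says that $\log\V$ is concave along every line parallel to an edge of the simplex formed by these vectors, see \cite[Section 7.3]{Sch}. The same is true for mixed discriminants of positive semidefinite matrices and for intersection numbers of nef divisors. In \cite{Gro} Gromov asked whether concavity holds in full, that is, whether the inequality
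\begin{equation}\label{e:main}
\V(\alpha)\ \ge\ e^{-c}\prod_{l=1}^{s}\V(\alpha^l)^{\gamma_l},
\qquad\text{where }\ \alpha=\sum_{l=1}^s\gamma_l\alpha^l,\quad \gamma_l>0,\quad \sum_{l=1}^s\gamma_l=1,
\end{equation}
is valid with $c=0$ for all lattice points $\alpha,\alpha^1,\dots,\alpha^s$ of the simplex.

In \cite{Gur06} Gurvits studied \eqref{e:main} for mixed discriminants and introduced the smallest constant $c=\AF(n)$ for which it always holds. He proved that $\AF(n)\le\log(n^n/n!)$, which is $n-O(\log n)$. He also found diagonal matrices that require $c\ge(\frac n2-1)\log2$ for even $n$. Diagonal matrices correspond to boxes, so this example answers Gromov's question in the negative. Gurvits conjectured that his upper bound gives the true rate:
\begin{equation}\label{e:conj}
\lim_{n\to\infty}\frac{\AF(n)}{n}=1 .
\end{equation}

The upper bound rests on a van der Waerden type inequality between a coefficient of a polynomial and its capacity. This inequality was extended to mixed volumes in \cite{Gur09a} and to strongly log-concave polynomials in \cite{Gur09b}. Refined versions, see \cite{Gur08,BLP}, are stronger when the degrees in the individual variables are small or the multiplicities $\alpha_j$ are large. To our knowledge, the general bound $c\le n-o(n)$ has not been improved.

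\subsection{Summary of the results}
Our main result shows that \eqref{e:conj} is false.

\begin{Th}\label{T:main}
Inequality \eqref{e:main} holds with $c=2n/3$ for mixed volumes of convex bodies in $\R^n$ and for mixed discriminants of positive semidefinite Hermitian $n\times n$ matrices. More generally, it holds for $\V(\alpha)=\partial^\alpha f$, where $f$ is any Lorentzian polynomial of degree $n$.
\end{Th}

For the class that contains Gurvits's example, we find the best constant up to a bounded error.

\begin{Th}\label{T:boxes}
The smallest $c$ such that \eqref{e:main} holds for all coordinate boxes in $\R^n$, or equivalently for all non-negative diagonal $n\times n$ matrices, satisfies
\[
\bigl(\lfloor n/2\rfloor-1\bigr)\log 2\ \le\ c\ \le\ \frac n2\log 2 .
\]
\end{Th}

We add three comments.
\begin{enumerate}
\item The limit in \eqref{e:conj} exists, and so does its analogue for mixed volumes. Both lie between $\frac12\log2=0.346\ldots$ and $\frac23$, see Corollary~\ref{C:limit}. We do not determine their exact values.
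\item The defect is $o(n)$ whenever the points $\alpha^l$ are, on average, at $\ell_1$-distance $o(n)$ from $\alpha$, see Theorem~\ref{T:near}.
\item Theorem~\ref{T:main} covers intersection numbers of nef divisors on a projective variety, because their generating polynomial is Lorentzian \cite[Theorem 4.6]{BH}.
\end{enumerate}

\subsection{Connection to capacity bounds}
Gurvits's estimate has two steps. One first bounds the capacity of the volume polynomial from below by the product in \eqref{e:main}, and then bounds $\V(\alpha)$ from below by the capacity. The constant $n!/n^n$ in the second step is optimal, so we change the polynomial. We attach two variables to each body and discard the terms that are nonlinear in the first of them. The resulting polynomial is still log-concave, and the extra variables allow us to test it at points that depend nonlinearly on the multiplicities $\alpha^l_j$. The bodies are then eliminated one at a time, by the inductive method of Gurvits \cite{Gur08,Gur09b}. This is carried out in Sections~\ref{S:two} and~\ref{S:general}.

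Theorem~\ref{T:boxes} is proved in Section~\ref{S:boxes}. It combines known results on the Bethe permanent, due to Vontobel \cite{Von}, Gurvits \cite{Gur11}, and Anari and Rezaei \cite{AR}, with the observation that the Bethe permanent satisfies \eqref{e:main} with $c=0$.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and $\one=(1,\dots,1)$, and we let $\Delta_m^n$ be the set of vectors in $\Z_{\ge0}^m$ with coordinate sum $n$. Logarithms are natural. We use the conventions $0^0=1$ and $0\log0=0$.

\subsection{Volume polynomials and the concavity defect}
A homogeneous polynomial of degree $n$ in $m$ variables can be written as
\[
f(x)=\sum_{\alpha\in\Delta_m^n}\V_f(\alpha)\prod_{j=1}^m\frac{x_j^{\alpha_j}}{\alpha_j!},
\qquad\text{where }\ \V_f(\alpha)=\partial^\alpha f .
\]
For $f=\Vol_n(x_1K_1+\dots+x_mK_m)$ the numbers $\V_f(\alpha)$ are the mixed volumes. For $f=\det(x_1A_1+\dots+x_mA_m)$, with positive semidefinite Hermitian $A_j$, they are the mixed discriminants. In both cases there may be a normalizing factor $n!$, which cancels in \eqref{e:main}. We denote these two families of polynomials by $\cV$ and $\cD$.

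Let $\cP$ be the family of products $f=\prod_{i=1}^n\sum_{j=1}^m W_{ij}x_j$, where $W$ is a non-negative $n\times m$ matrix. Such an $f$ arises both from the boxes $K_j=\prod_i[0,W_{ij}]$ and from the diagonal matrices $A_j=\operatorname{diag}(W_{1j},\dots,W_{nj})$. It satisfies
\begin{equation}\label{e:per}
\V_f(\alpha)=\per W[\alpha],
\end{equation}
where $W[\alpha]$ is the $n\times n$ matrix made of $\alpha_j$ copies of the $j$-th column of $W$, for $j\in[m]$.

\begin{Def}
The \emph{concavity defect} $\AF_{\cF}(n)$ of a family $\cF$ of homogeneous polynomials with non-negative coefficients is the infimum of all $c\ge0$ such that $\V_f$ satisfies \eqref{e:main} for every $f\in\cF$ of degree~$n$.
\end{Def}

Thus $\AF(n)=\AF_{\cD}(n)$. If $\alpha_j=0$ in \eqref{e:main}, then $\alpha_j^l=0$ for all $l$. Hence it makes no difference whether $m$ is arbitrary or equal to $n$.

\begin{Ex}[Gurvits \cite{Gur06}]\label{Ex:cycle}
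Let $n$ be even. Let the $j$-th column of the $n\times n$ matrix $W$ have ones in rows $j$ and $j+1$, taken modulo $n$, and zeros elsewhere. Then $\per W[\one]=2$. The point $\one$ is the midpoint of $\alpha^1=(2,0,\dots,2,0)$ and $\alpha^2=(0,2,\dots,0,2)$. Up to a permutation of rows, each $W[\alpha^l]$ is a direct sum of $n/2$ all-ones blocks of size $2\times2$, so its permanent is $2^{n/2}$. Therefore $\AF_{\cP}(n)\ge(\frac n2-1)\log2$.
\end{Ex}

\subsection{Lorentzian polynomials}
Let $\cL$ be the family of Lorentzian polynomials of Br\"and\'en and Huh \cite{BH}. These are homogeneous polynomials with non-negative coefficients, and the zero polynomial is included. We have $\cD\cup\cV\subset\cL$ by \cite[Proposition 2.2 and Theorem 4.1]{BH}. We need the following facts from \cite[Sections 2 and 3]{BH}.
\begin{enumerate}
\item[(L1)] The family $\cL$ is closed under limits in fixed degree, products, partial derivatives, and substitution of linear forms with non-negative coefficients for the variables.
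\item[(L2)] The multi-affine part of a Lorentzian polynomial, that is, the sum of its square-free terms, is Lorentzian.
\item[(L3)] A non-zero Lorentzian polynomial $F$ is log-concave on the positive orthant. By continuity, $F(\sum_l\gamma_lz^l)\ge\prod_lF(z^l)^{\gamma_l}$ for every convex combination of points $z^l$ of the non-negative orthant.
\item[(L4)] If $\sum_{k=0}^d c_kx^ky^{d-k}$ is Lorentzian, then the sequence $c_k/\binom dk$ is log-concave and has no internal zeros.
\end{enumerate}

\subsection{Reduction to multiplicity one}
It is convenient to write convex combinations as expectations. By \emph{random vector} we always mean one with finitely many values, each of positive probability.

\begin{Lem}\label{L:reduction}
Let $f\in\cL$ have degree $n$, let $\alpha=\sum_l\gamma_l\alpha^l$ be as in \eqref{e:main}, and suppose that all $\V_f(\alpha^l)$ are positive. Then there exist $\tilde f\in\cL$ of degree $n$ in $n$ variables and a random vector $\beta\in\Delta_n^n$ such that
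\[
\E\beta=\one,\qquad \V_{\tilde f}(\one)=\V_f(\alpha),\qquad
\E\log\V_{\tilde f}(\beta)=\sum_l\gamma_l\log\V_f(\alpha^l).
\]
Moreover, the expected number of zero coordinates of $\beta$ is $\frac12\sum_l\gamma_l\|\alpha^l-\alpha\|_1$.
\end{Lem}

\begin{proof}
Partition $[n]$ into blocks $B_1,\dots,B_m$ of sizes $\alpha_1,\dots,\alpha_m$. Define $\tilde f(y)$ by substituting $x_j=\sum_{i\in B_j}y_i$ in $f$. It is Lorentzian by (L1). By the chain rule, $\V_{\tilde f}(\beta)$ is the value of $\V_f$ at the vector of block sums of $\beta$.

To define $\beta$, choose $l$ with probability $\gamma_l$. Distribute $\alpha_j^l$ units as evenly as possible among the coordinates in $B_j$, and permute these coordinates uniformly at random. This is possible because $\alpha^l_j=0$ whenever $B_j$ is empty. For $i\in B_j$ we get $\E\beta_i=\sum_l\gamma_l\alpha_j^l/\alpha_j=1$, and the other two identities follow from the description of $\V_{\tilde f}$. For a given $l$, the number of zero coordinates is $\sum_j\max(\alpha_j-\alpha_j^l,0)=\frac12\|\alpha^l-\alpha\|_1$.
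\end{proof}

\section{A coefficient bound with two variables for each body}\label{S:two}

Define homogeneous polynomials $g_k(a,b)$ of degree $k$ by
\begin{equation}\label{e:g}
g_0=1,\qquad g_k(a,b)=\frac{b^k}{k!}+\frac{a\,b^{k-1}}{(k-1)!}\quad (k\ge1).
\qquad\text{Then }\ \sum_{k\ge0}g_k(a,b)=(1+a)e^b .
\end{equation}
We will derive Theorem~\ref{T:main} from the following inequality, in which the test points $(a_j,b_j)$ are at our disposal.

\begin{Th}\label{T:test}
Let $f$ be a Lorentzian polynomial of degree $n$ in $n$ variables. Let $(\beta,a,b)$ be a random vector in $\Delta_n^n\times\R^n_{\ge0}\times\R^n_{\ge0}$ with $\E\beta=\one$. Assume that $\V_f(\beta)$ and all $g_{\beta_j}(a_j,b_j)$ are always positive, and put $\bar a_j=\E a_j$ and $\bar b_j=\E b_j$. Then
\[
\V_f(\one)\ \ge\ \exp\bigl(\E\log\V_f(\beta)\bigr)\,
\prod_{j=1}^n\frac{\exp\bigl(\E\log g_{\beta_j}(a_j,b_j)\bigr)}{(1+\bar a_j)\,e^{\bar b_j}} .
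\]
\end{Th}

The proof uses two lemmas. For a homogeneous polynomial $p$ of degree $d$ in $m$ variables, set
\[
\widehat p\,(u_1,v_1,\dots,u_m,v_m)=\sum_{\mu\in\Delta_m^d}\V_p(\mu)\prod_{j=1}^m g_{\mu_j}(u_j,v_j).
\]

\begin{Lem}\label{L:hat}
If $p$ is Lorentzian, then so is $\widehat p$.
\end{Lem}

\begin{proof}
Substitute $x_j=u_j+v_{j1}+\dots+v_{jN}$ in $p$ and take the multi-affine part. This replaces $x_j^k/k!$ by the $k$-th elementary symmetric polynomial in $u_j,v_{j1},\dots,v_{jN}$. Now put $v_{j1}=\dots=v_{jN}=v_j/N$. By (L1) and (L2) the result is Lorentzian. For $k\ge1$, the factor $x_j^k/k!$ has become
\[
\binom Nk\frac{v_j^k}{N^k}+\binom N{k-1}\frac{u_jv_j^{k-1}}{N^{k-1}},
\]
which tends to $g_k(u_j,v_j)$ as $N\to\infty$. So $\widehat p$ is a limit of Lorentzian polynomials.
\end{proof}

\begin{Lem}\label{L:one}
Let $h_0,h_1,\dots$ be a finitely supported non-negative log-concave sequence without internal zeros. Let $u,v\ge0$ and $C>0$, and suppose that
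\begin{equation}\label{e:one}
\sum_{k\ge0}h_k\,g_k(u,v)\,t^k\ \ge\ Ct\qquad\text{for all }\ t>0 .
\end{equation}
Then $h_1(1+u)e^v\ge C$.
\end{Lem}

\begin{proof}
Suppose first that $h_1=0$. As there are no internal zeros, either $h_0=0$ or $h_k=0$ for all $k\ge1$. In the first case \eqref{e:one} fails for small $t$, and in the second it fails for large $t$. Hence $h_1>0$.

Since $h_0h_2\le h_1^2$, there exists $r>0$ with $h_2\le rh_1$ and $rh_0\le h_1$. Log-concavity and the absence of internal zeros give $h_k\le h_1r^{k-1}$ for all $k\ge0$. Taking $t=1/r$ in \eqref{e:one} and using \eqref{e:g}, we obtain
\[
\frac Cr\ \le\ \frac{h_1}{r}\sum_{k\ge0}g_k(u,v)=\frac{h_1}{r}(1+u)e^v . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:test}]
For $0\le m\le n$ let
\[
f_m(x_1,\dots,x_m)=(\partial_{m+1}\cdots\partial_nf)(x_1,\dots,x_m,0,\dots,0).
\]
By (L1) this is a Lorentzian polynomial of degree $m$, and $\V_{f_m}(\mu)=\V_f(\mu,1,\dots,1)$. Put
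\[
H_m(t_1,\dots,t_m)=\widehat{f_m}\,(t_1\bar a_1,\,t_1\bar b_1,\,\dots,\,t_m\bar a_m,\,t_m\bar b_m),
\]
so that $H_0=\V_f(\one)$. Define positive numbers $C_n,\dots,C_0$ by
\[
\log C_n=\E\log\V_f(\beta)+\sum_{j=1}^n\E\log g_{\beta_j}(a_j,b_j),
\qquad C_{m-1}=\frac{C_m}{(1+\bar a_m)e^{\bar b_m}} .
\]
The theorem states that $H_0\ge C_0$. We prove by downward induction on $m$ that
\begin{equation}\label{e:induction}
H_m(t_1,\dots,t_m)\ \ge\ C_m\,t_1\cdots t_m\qquad\text{for all }\ t_1,\dots,t_m>0 .
\end{equation}

\emph{Step 1: the case $m=n$.} Apply (L3) to $\widehat f$, which is Lorentzian by Lemma~\ref{L:hat}. Then, for each value of $(\beta,a,b)$, keep only the term of $\widehat f$ indexed by $\beta$. This gives
\begin{align*}
\log H_n(t)\ &\ge\ \E\log\widehat f\,(t_1a_1,t_1b_1,\dots,t_na_n,t_nb_n)\\
&\ge\ \E\log\Bigl(\V_f(\beta)\prod_{j=1}^ng_{\beta_j}(a_j,b_j)\,t_j^{\beta_j}\Bigr)
\ =\ \log C_n+\sum_{j=1}^n\log t_j ,
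\end{align*}
where the last equality uses $\E\beta=\one$.

\emph{Step 2: from $m$ to $m-1$.} Fix $t_1,\dots,t_{m-1}>0$ and set
\[
h_k=\sum_{\mu\in\Delta_m^m,\ \mu_m=k}\V_{f_m}(\mu)\prod_{j=1}^{m-1}g_{\mu_j}(t_j\bar a_j,\,t_j\bar b_j).
\]
Then $h_k=0$ for $k>m$, and
\begin{equation}\label{e:h}
H_m(t_1,\dots,t_m)=\sum_kh_k\,g_k(\bar a_m,\bar b_m)\,t_m^k,
\qquad h_1=H_{m-1}(t_1,\dots,t_{m-1}).
\end{equation}
By Lemma~\ref{L:hat} and (L1), the binary form
\[
\widehat{f_m}\,(yt_1\bar a_1,\,yt_1\bar b_1,\,\dots,\,yt_{m-1}\bar a_{m-1},\,yt_{m-1}\bar b_{m-1},\,0,\,x)
=\sum_{k=0}^m\frac{h_k}{k!}\,x^ky^{m-k}
\]
is Lorentzian. By (L4), the sequence $(m-k)!\,h_k$, $0\le k\le m$, is log-concave without internal zeros. The positive sequence $1/(m-k)!$ is log-concave too. Hence $h_k$ is log-concave and has no internal zeros.

In view of \eqref{e:induction} and \eqref{e:h}, Lemma~\ref{L:one} applies with $(u,v)=(\bar a_m,\bar b_m)$ and $C=C_mt_1\cdots t_{m-1}$. It yields $h_1\ge C_{m-1}t_1\cdots t_{m-1}$, which is \eqref{e:induction} for $m-1$.
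\end{proof}

\begin{Ex}
Take $(a_j,b_j)=(0,\beta_j)$. Since $g_k(0,k)=k^k/k!\ge1$, each factor in the product in Theorem~\ref{T:test} is at least $1/e$. This recovers \eqref{e:main} with $c=n$.
\end{Ex}

\section{Arbitrary bodies and matrices: the bound $2n/3$}\label{S:general}

We now choose better test points for the multiplicities one and two.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $\cD\cup\cV\subset\cL$, it is enough to treat Lorentzian polynomials. If some $\V_f(\alpha^l)$ vanishes, there is nothing to prove. Otherwise, by Lemma~\ref{L:reduction}, we may assume that $f$ has $n$ variables, and we must show that
\[
\V_f(\one)\ \ge\ e^{-2n/3}\exp\bigl(\E\log\V_f(\beta)\bigr)
\]
for a random vector $\beta\in\Delta_n^n$ with $\E\beta=\one$ and $\V_f(\beta)>0$. Let $(a_j,b_j)$ be the following function of $k=\beta_j$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
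 & k=0 & k=1 & k=2 & k\ge3\\ \hline
(a_j,b_j) & (0,0) & (\frac32,0) & (\frac34,\frac32) & (0,k)\\
g_k(a_j,b_j) & 1 & \frac32 & \frac94 & k^k/k!
\end{array}
\]

In every column we have $g_k(a_j,b_j)\ge(3/2)^k$. For $k\le2$ this is an equality. For $k\ge3$ it follows by induction, as $3^3/3!>(3/2)^3$ and passing from $k$ to $k+1$ multiplies $k^k/k!$ by $(1+1/k)^k\ge2$. Since $\E\beta_j=1$, we get
\[
\exp\bigl(\E\log g_{\beta_j}(a_j,b_j)\bigr)\ \ge\ \tfrac32 .
\]

In every column we also have $\frac23a_j+b_j=k$, and so $\frac23\bar a_j+\bar b_j=1$. The inequality $z\le e^{z-1}$ at $z=\frac23(1+\bar a_j)$ gives
\[
(1+\bar a_j)\,e^{\bar b_j}\ \le\ \tfrac32\exp\bigl(\tfrac23\bar a_j-\tfrac13+\bar b_j\bigr)\ =\ \tfrac32\,e^{2/3}.
\]
Thus each of the $n$ factors in Theorem~\ref{T:test} is at least $e^{-2/3}$.
\end{proof}

\begin{Cor}\label{C:limit}
For each $\cF\in\{\cD,\cV,\cL\}$ the limit of $\AF_{\cF}(n)/n$ exists and
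\[
\frac{\log2}{2}\ \le\ \lim_{n\to\infty}\frac{\AF_{\cF}(n)}{n}\ \le\ \frac23 .
\]
In particular, the conjecture \eqref{e:conj} is false.
\end{Cor}

\begin{proof}
Each family is closed under products of polynomials in disjoint sets of variables: use block diagonal matrices, bodies in complementary coordinate subspaces, or (L1). For such a product we have $\V_{ff'}(\alpha,\alpha')=\V_f(\alpha)\V_{f'}(\alpha')$. Given a convex combination for each factor, take all pairs of points with the product weights. The ratio of the two sides of \eqref{e:main} with $c=0$ is then the product of the two ratios. Hence $\AF_{\cF}$ is superadditive, and the limit exists by Fekete's lemma. The bounds follow from Example~\ref{Ex:cycle}, the inclusion $\cP\subset\cF$, and Theorem~\ref{T:main}.
\end{proof}

A different choice of test points is more efficient when the points $\alpha^l$ are close to $\alpha$.

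\begin{Th}\label{T:near}
Let $f$ be a Lorentzian polynomial of degree $n$, let $\alpha=\sum_l\gamma_l\alpha^l$ be as in \eqref{e:main}, and suppose that $D=\frac12\sum_l\gamma_l\|\alpha^l-\alpha\|_1$ is positive. Then $\V_f$ satisfies \eqref{e:main} with $c=D\log(en/D)$.
\end{Th}

\begin{proof}
As before, we may assume that all $\V_f(\alpha^l)$ are positive and apply Lemma~\ref{L:reduction}. Let $\delta_j$ be the probability that $\beta_j=0$, so that $\sum_j\delta_j=D$. Fix $A_j>0$, and let $(a_j,b_j)$ equal $(0,0)$ if $\beta_j=0$ and $(A_j,\beta_j-1)$ otherwise. Then $\bar a_j=(1-\delta_j)A_j$ and $\bar b_j=\delta_j$. For $k\ge1$ we have
\[
g_k(A_j,k-1)\ \ge\ A_j\frac{(k-1)^{k-1}}{(k-1)!}\ \ge\ A_j .
\]
Therefore the $j$-th factor in Theorem~\ref{T:test} is at least
\[
\frac{A_j^{1-\delta_j}\,e^{-\delta_j}}{1+(1-\delta_j)A_j}.
\]
If $\delta_j>0$, this equals $(\delta_j/e)^{\delta_j}$ for $A_j=1/\delta_j$. If $\delta_j=0$, it tends to $1$ as $A_j\to\infty$. So \eqref{e:main} holds with $c=\sum_j\delta_j\log(e/\delta_j)$. By the concavity of $\delta\log(e/\delta)$, this sum is at most $D\log(en/D)$.
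\end{proof}

\section{Boxes and permanents: the exact rate}\label{S:boxes}

For a probability vector $p\in\R^n$ put
\[
S(p)=\sum_{i=1}^n\bigl(-p_i\log p_i+(1-p_i)\log(1-p_i)\bigr).
\]
The \emph{Bethe permanent} of a non-negative $n\times n$ matrix $A$ is defined by
\[
\log\Be(A)=\max_P\ \sum_{j=1}^n\Bigl(S(P_{\cdot j})+\sum_{i=1}^nP_{ij}\log A_{ij}\Bigr).
\]
Here $P$ runs over the doubly stochastic matrices, $P_{\cdot j}$ is the $j$-th column of $P$, and the value $-\infty$ is allowed. Vontobel \cite{Von} proved that $S$ is concave on the simplex of probability vectors. Furthermore, every non-negative $n\times n$ matrix satisfies
\begin{equation}\label{e:bethe}
\Be(A)\ \le\ \per A\ \le\ 2^{n/2}\Be(A).
\end{equation}
The first inequality was deduced by Gurvits \cite{Gur11} from an inequality of Schrijver \cite{Schr}. The second is a theorem of Anari and Rezaei \cite{AR}.

\begin{Prop}\label{P:bethe}
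Let $W$ be a non-negative $n\times m$ matrix, and let $\alpha=\sum_l\gamma_l\alpha^l$ be as in \eqref{e:main}. Then
\[
\Be(W[\alpha])\ \ge\ \prod_l\Be(W[\alpha^l])^{\gamma_l}.
\]
\end{Prop}

\begin{proof}
We may assume that the right-hand side is positive and, after deleting columns of $W$, that all $\alpha_j$ are positive. For $j\in[m]$, the function $\varphi_j(p)=S(p)+\sum_ip_i\log W_{ij}$ is concave on the simplex, with values in $[-\infty,\infty)$.

For each $l$ choose a doubly stochastic matrix that attains $\Be(W[\alpha^l])$. Let $p^l_{j,r}$, $r\in[\alpha_j^l]$, be its columns in the positions occupied by the copies of the $j$-th column of $W$. Put
\[
p_j=\frac1{\alpha_j}\sum_l\gamma_l\sum_{r=1}^{\alpha_j^l}p^l_{j,r}.
\]
This is a convex combination of probability vectors, because $\sum_l\gamma_l\alpha^l_j=\alpha_j$. Moreover, $\sum_j\alpha_jp_j=\sum_l\gamma_l\one=\one$. So the matrix with $\alpha_j$ columns equal to $p_j$, for $j\in[m]$, is doubly stochastic. By concavity,
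\[
\log\Be(W[\alpha])\ \ge\ \sum_j\alpha_j\varphi_j(p_j)\ \ge\ \sum_l\gamma_l\sum_{j,r}\varphi_j(p^l_{j,r})\ =\ \sum_l\gamma_l\log\Be(W[\alpha^l]). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:boxes}]
Proposition~\ref{P:bethe} and \eqref{e:bethe} give
\[
\per W[\alpha]\ \ge\ \Be(W[\alpha])\ \ge\ \prod_l\Be(W[\alpha^l])^{\gamma_l}\ \ge\ 2^{-n/2}\prod_l\bigl(\per W[\alpha^l]\bigr)^{\gamma_l}.
\]
By \eqref{e:per}, this is the upper bound. For even $n$ the lower bound is Example~\ref{Ex:cycle}. For odd $n\ge3$, add a $1\times1$ block equal to $1$ to the example of size $n-1$, and give the new column multiplicity one throughout. The case $n=1$ is trivial.
\end{proof}

\begin{Rem}
We know of no convex bodies or positive semidefinite matrices whose defect exceeds $\frac n2\log2$. It is natural to ask whether the limits for $\cD$ and $\cV$ in Corollary~\ref{C:limit} are equal to $\frac12\log 2$, as is the limit for $\cP$.
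\end{Rem}

\begin{thebibliography}{99}

\bibitem{AR}
N.~Anari and A.~Rezaei.
A tight analysis of Bethe approximation for permanent.
In \emph{60th IEEE Symposium on Foundations of Computer Science (FOCS)}, 2019.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials.
\emph{Annals of Mathematics}, 192(3):821--891, 2020.

\bibitem{BLP}
P.~Br\"and\'en, J.~Leake, and I.~Pak.
Lower bounds for contingency tables via Lorentzian polynomials.
\emph{Israel Journal of Mathematics}, 253:43--90, 2023.

\bibitem{Gro}
M.~Gromov.
Convex sets and K\"ahler manifolds.
In \emph{Advances in Differential Geometry and Topology}, pages 1--38. World Scientific, 1990.

\bibitem{Gur06}
L.~Gurvits.
The van der Waerden conjecture for mixed discriminants.
\emph{Advances in Mathematics}, 200(2):435--454, 2006.

\bibitem{Gur08}
L.~Gurvits.
Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all.
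\emph{Electronic Journal of Combinatorics}, 15:R66, 2008.

\bibitem{Gur09a}
L.~Gurvits.
A polynomial-time algorithm to approximate the mixed volume within a simply exponential factor.
\emph{Discrete \& Computational Geometry}, 41(4):533--555, 2009.

\bibitem{Gur09b}
L.~Gurvits.
On multivariate Newton-like inequalities.
In \emph{Advances in Combinatorial Mathematics}, pages 61--78. Springer, 2009.

\bibitem{Gur11}
L.~Gurvits.
Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation.
arXiv:1106.2844, 2011.

\bibitem{Sch}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second expanded edition, 2014.

\bibitem{Schr}
A.~Schrijver.
Counting 1-factors in regular bipartite graphs.
\emph{Journal of Combinatorial Theory, Series B}, 72(1):122--135, 1998.

\bibitem{Von}
P.~O. Vontobel.
The Bethe permanent of a nonnegative matrix.
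\emph{IEEE Transactions on Information Theory}, 59(3):1866--1901, 2013.

\end{thebibliography}

\end{document}
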